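\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sphere}{\mathcal{S}^m}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Nodal volume of random spherical harmonics]
{On the variance and the Gaussian fluctuations of the nodal volume of random spherical harmonics}
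\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the volume of the nodal set of a Gaussian spherical harmonic of degree $n$ on the $m$-dimensional sphere. For $m\ge3$ we prove that its variance is asymptotic to a positive constant times $n^{2-m}$, that every even Wiener chaos of order at least four contributes to the constant, and that the fluctuations are Gaussian. This settles conjectures of Marinucci, Rossi and Todino.

We also estimate the speed of convergence in every dimension. The Wasserstein distance to the Gaussian law is $O(n^{-m/2})$ for $m\ge4$. It has exact order $n^{-3/2}\log n$ for $m=3$, and exact order $(\log n)^{-3/2}$ for $m=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic measure of the complexity of a Laplace eigenfunction is the volume of its zero set, or nodal set. On a compact real analytic manifold this volume is comparable to the square root of the eigenvalue, as conjectured by Yau and proved by Donnelly and Fefferman \cite{DF}. On the round sphere the eigenspaces are large, and one can ask much finer questions about a typical eigenfunction. This paper concerns the size and the law of the fluctuations of its nodal volume.

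\subsection{Spherical harmonics}
Fix $m\ge2$. The spherical harmonics of degree $n$ on the unit sphere $\sphere$ are the solutions of $\Delta f+E_nf=0$, with $E_n=n(n+m-1)$. They form a space of dimension
\[
\NN=\NN_n\sim\frac{2}{(m-1)!}\,n^{m-1},
\]
in which we choose a real $L^2$-orthonormal basis $\eta_1,\dots,\eta_\NN$.

\subsection{Random model}
Let
\[
f=\sqrt{\frac{|\sphere|}{\NN}}\sum_{k=1}^{\NN}a_k\eta_k,
\]
where the $a_k$ are independent standard Gaussians, and let $\ZZ$ be the $(m-1)$-dimensional volume of $f^{-1}(0)$. B\'erard \cite{Be} found that $\E\ZZ$ is a constant multiple of $\sqrt{E_n}$. Improving a bound of Neuheisel \cite{Ne}, Wigman \cite{W09} proved that
\begin{equation}\label{eq:wigman}
\var\ZZ=O\big(E_n/\sqrt\NN\big)=O\big(n^{(5-m)/2}\big).
\end{equation}

For $m=2$, he later showed \cite{W10} that
\begin{equation}\label{eq:var2}
\var\ZZ\sim\tfrac1{32}\log n,
\end{equation}
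in agreement with the logarithmic growth predicted by Berry \cite{Berry}. Marinucci, Rossi and Wigman \cite{MRW} then proved a central limit theorem in this dimension, with error $O((\log n)^{-1/2})$ in the Wasserstein distance.

For $m\ge3$, the best earlier result is the upper bound
\begin{equation}\label{eq:mrt}
\var\ZZ=O(n^{2-m})
\end{equation}
of Marinucci, Rossi and Todino \cite{MRT}. They conjectured that \eqref{eq:mrt} is sharp, that no nonzero chaotic component is negligible, and that the fluctuations are Gaussian. See \cite{ST26} for a recent account of the problem. For the Euclidean random wave on a growing domain, the order of the variance and the central limit theorem are known; see Dalmao, Estrade and Le\'on \cite{DEL} for $m=3$ and Gass \cite{Ga} in general.

\subsection{Statement of the main results}
Let $f_\infty$ be the Euclidean random wave, that is, the stationary centred Gaussian field on $\R^m$ with covariance $\int e^{i\omega\cdot x}d\omega$. Here $d\omega$ is the uniform probability measure on $\mathcal S^{m-1}$. Put $X_\infty=(f_\infty,\sqrt m\,\nabla f_\infty)$. Let $\varphi_q$ be the term of degree $q$ in the Hermite expansion of the distribution $\delta(\xi_0)|\xi'|$ on $\R\times\R^m$ (see \eqref{eq:Phi}), and set
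\[
K_q(x)=\E\big[\varphi_q(X_\infty(0))\,\varphi_q(X_\infty(x))\big],\qquad
c_{m,q}=\frac{2|\sphere|}{m}\int_{\R^m}K_q(x)\,dx .
\]
We write $\ZZ[q]$ for the projection of $\ZZ$ to the $q$-th Wiener chaos. It vanishes if $q=2$ or $q$ is odd.

\begin{theorem}\label{thm:var}
Let $m\ge3$. As $n\to\infty$,
\[
\var\ZZ\sim c_m\,n^{2-m},\qquad c_m=\sum_{q\ge4\text{ even}}c_{m,q}\in(0,\infty).
\]
Moreover, for every even $q\ge4$ we have $c_{m,q}>0$ and $\var\ZZ[q]\sim c_{m,q}n^{2-m}$.
\end{theorem}

Put $\tilde\ZZ=(\ZZ-\E\ZZ)/\sqrt{\var\ZZ}$. Let $d_W(F)$ be the Wasserstein distance between $F$ and a standard Gaussian $\xi$, namely the supremum of $|\E\psi(F)-\E\psi(\xi)|$ over $1$-Lipschitz functions $\psi$. Define
\[
\varepsilon_n=\begin{cases}(\log n)^{-3/2},&m=2,\\ n^{-3/2}\log n,&m=3,\\ n^{-m/2},&m\ge4.\end{cases}
\]

\begin{theorem}\label{thm:clt}
For every $m\ge2$ we have $d_W(\tilde\ZZ)=O(\varepsilon_n)$ as $n\to\infty$. For $m=2$ and $m=3$ this is sharp:
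\[
d_W(\tilde\ZZ)\asymp\varepsilon_n .
\]
\end{theorem}

\begin{corollary}\label{cor:mom}
For every $m\ge2$, all the moments of $\tilde\ZZ$ converge to those of the standard Gaussian, and $\E\tilde\ZZ^3=O(\varepsilon_n)$. For $m=2,3$ the skewness is eventually negative, and $-\E\tilde\ZZ^3\asymp\varepsilon_n$.
\end{corollary}

\begin{remark}
The rate $n^{-m/2}$ is the Berry--Esseen rate for $n^m$ independent summands, one for each ball of the size of a wavelength. We do not prove a matching lower bound for $m\ge4$. Our argument gives one along any sequence on which $|\E\tilde\ZZ^3|\gg n^{-m/2}$. In these dimensions, however, the higher chaoses enter the skewness at the same order as the fourth, and we have not excluded a cancellation.
\end{remark}

\subsection{On the proofs of the main results}
We write the nodal volume as an integral of functionals localized at the scale of a wavelength. The main tool, proposition \ref{prop:diagram}, bounds the expectation of a product of such functionals by a sum over graphs. For functions of a fixed number of Gaussian variables, inequalities of this kind go back to Taqqu \cite{Ta}; see also \cite{BS}. Grouping nearby points into clusters is familiar from the study of cumulants of zero sets \cite{AGLS}. Our field is analytic, so its restriction to any ball determines it everywhere. We get around this by keeping only the low angular modes about each point.

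The positivity in theorem \ref{thm:var} uses the spectral idea of Gass \cite{Ga}, together with an explicit evaluation for every $q$.

For theorem \ref{thm:clt} we integrate by parts twice in Stein's method. The resulting operator $\Gamma_2$ is due to Nourdin and Peccati, and was used in \cite{BBNP,NP15} to find optimal rates inside a fixed chaos. The obstacle in our case is that the nodal volume has little regularity as a function of $f$; see \cite{AP,PS}. We prove a fractional regularity estimate, and arrange the computation so that only first derivatives of the nodal volume occur.

\subsection{Some conventions}
The degree $n$ is always large. The notation $A\ll B$ means $A=O(B)$, and $A\asymp B$ means $A\ll B\ll A$. Implied constants, and the constants $c,C>0$, may depend on $m$ and on fixed auxiliary parameters, but never on $n$ or on points of the sphere. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\E'$ for expectation over an independent copy $f'$ of $f$. Graphs have no loops but may have multiple edges. We use the standard facts of Gaussian analysis (product and diagram formulas, hypercontractivity, Mehler's formula) as presented in \cite{NP}.

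\subsection{Plan of the paper}
Section \ref{sec:local} introduces local functionals and proves the regularity of the nodal volume. Section \ref{sec:moments} bounds their joint moments. Theorem \ref{thm:var} is proved in section \ref{sec:var}, and theorem \ref{thm:clt} with its corollary in section \ref{sec:clt}. Appendix \ref{app:modes} contains the estimates for spherical harmonics, and appendix \ref{app:graphs} estimates the integral attached to a graph.

\section{The local nodal volume}\label{sec:local}

\subsection{Rescaling}
Put $R=\sqrt{E_n}$. From now on we regard $f$ as a function on the sphere $S$ of radius $R$, with geodesic distance $d$ and balls $\BB(x,t)$. Then $\Delta f=-f$, and the nodal volume is
\[
\VV=R^{m-1}\ZZ .
\]
Let $H$ be the eigenspace with the norm $\|h\|^2=\NN|S|^{-1}\int_Sh^2$, so that $f$ is a standard Gaussian vector in $H$. We have $h(x)=\ip h{k_x}$ for a unit vector $k_x\in H$. The two-point function is
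\[
u(x,y)=\ip{k_x}{k_y}=Q_n\big(\cos(d(x,y)/R)\big),
\]
where $Q_n$ is the ultraspherical polynomial normalized by $Q_n(1)=1$. By the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}, in normal coordinates $u$ converges to the covariance of $f_\infty$, locally uniformly with all derivatives. For each $x$, the vector $X(x)=(f(x),\sqrt m\,\nabla f(x))$ is standard Gaussian. Since $f(-x)=\pm f(x)$, we measure distances by
\[
\ell(x,y)=1+\min\{d(x,y),d(x,-y)\},\qquad \rho(x,y)=\ell(x,y)^{-(m-1)/2}.
\]

In polar coordinates $(r,\omega)$ about $x$, separation of variables gives an orthogonal decomposition $H=\bigoplus_{k=0}^nH_{x,k}$. The elements of $H_{x,k}$ are products of a radial function with a spherical harmonic of degree $k$ in $\omega$. Let $\Pi_{x,M}$ be the projection to $\bigoplus_{k<M}H_{x,k}$. Its rank is $O(M^{m-1})$.

\begin{lemma}\label{lem:modes}
There is $C_0\ge1$ such that for all $M\ge1$, $x,y\in S$ and $h\in H$,
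\begin{align}
\|(I-\Pi_{x,M})k_y\|&\le d(x,y)^M/M!,\label{eq:modes1}\\
\|\Pi_{x,M}h\|^2&\ll\int_{\BB(x,C_0M)}h^2,\label{eq:modes2}\\
\|\Pi_{x,M}\Pi_{y,M}\|&\ll M^C\rho(x,y).\label{eq:modes3}
\end{align}
\end{lemma}

The proof is in appendix \ref{app:modes}. The entries of $X(x)$ are orthonormal coordinates of $\Pi_{x,2}f$. Hence the covariances between $X(x)$ and $X(y)$ are $O(\rho(x,y))$.

\subsection{The chaos expansion}
Let $D$ be the gradient on $H$, and let $L$ be the generator of the Ornstein--Uhlenbeck semigroup
\[
P_sB(f)=\E'B(f_s),\qquad f_s=e^{-s}f+\sigma_sf',\qquad\sigma_s=\sqrt{1-e^{-2s}} .
\]
We say that $B$ has \emph{rank} $r$ if its chaotic components $B[q]$ vanish unless $q\in\{r,r+2,r+4,\dots\}$.

Let $\chi(x,y)\ge0$ be a smooth bump function of $d(x,y)$ with integral one, supported in $d(x,y)<t_0$. The small constant $t_0\le1/2$ is fixed in lemma \ref{lem:smallgrad}. The \emph{local nodal volume} is
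\[
\VV_x=\int_{f^{-1}(0)}\chi(x,y)\,d\mathrm{vol}(y),\qquad\text{so that}\quad\VV=\int_S\VV_x\,dx.
\]
Its chaos expansion is well known (see \cite{MRT,ST25}):
\begin{equation}\label{eq:chaos}
\VV_x[q]=\frac1{\sqrt m}\int_S\chi(x,y)\,\varphi_q(X(y))\,dy .
\end{equation}
Here $\varphi_q$ is the Wick ordering of the part $\Phi_q$ of degree $q$ of the function
\begin{equation}\label{eq:Phi}
\Phi(z)=\E\big[\delta(\xi_0+z_0)|\xi'+z'|\big]
=c_0\,e^{-z_0^2/2}\sum_{b\ge0}\frac{(-\frac12)_b}{(\frac m2)_b\,b!}\Big(-\frac{z'\cdot z'}2\Big)^b .
\end{equation}
In this formula $\xi$ is standard Gaussian in $\R\times\R^m$, the symbol $(a)_b$ is the rising factorial, and $c_0=\E|\xi'|/\sqrt{2\pi}$.

The odd components vanish. Also $\VV[2]$ is a multiple of $\int_S(|\nabla f|^2-f^2)=0$. Therefore
\begin{equation}\label{eq:A}
\VV-\E\VV=\int_S(A^4_x+A^6_x)\,dx,\qquad A^4_x=\VV_x[4],\quad A^6_x=\VV_x-\sum_{q\le4}\VV_x[q],
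\end{equation}
and $A_x^r$ has rank $r$.

\subsection{Local functionals}
A \emph{coupling} is a jointly Gaussian pair $(f,g)$ of standard Gaussian vectors in $H$. We put
\[
\delta_{x,t}(f,g)=\sup_{y\in\BB(x,t)}\|f(y)-g(y)\|_2 .
\]

\begin{definition}
Fix a \emph{centre} $x\in S$, a \emph{radius} $t\ge1$ and an \emph{exponent} $0<\gamma\le1$. For $B:H\to\R$ and $p>1$, let
\[
[B]_p=\|B\|_p+\sup_{\text{couplings}}\frac{\|B(f)-B(g)\|_p}{\delta_{x,t}(f,g)^\gamma}.
\]
\end{definition}

Enlarging the ball, replacing $x$ by $-x$, or decreasing $\gamma$ increases this norm by at most a factor $2$. H\"older's inequality gives $[BB']_p\le[B]_{p_1}[B']_{p_2}$ when $1/p=1/p_1+1/p_2$. We will often decrease the exponent by using $\min(a,b)\le a^{1-\eta}b^\eta$, and refer to this as \emph{taking a geometric mean}.

\begin{lemma}\label{lem:cond}
Let $B$ have centre $x$, radius $t$ and exponent $\gamma$. For $M\ge6t$ put $B^M=\E[B\mid\Pi_{x,M}f]$. Then
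\[
\|B-B^M\|_p\ll2^{-\gamma M}[B]_p.
\]
With radius $C_0M$ and exponent $\gamma/2$, the norms of $B^M$ and $B-B^M$ are respectively $\ll M^C[B]_p$ and $\ll M^C2^{-\gamma M/2}[B]_p$. Both variables have the rank of $B$.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_{x,M}$. By \eqref{eq:modes1}, the coupling $(f,\Pi f+(I-\Pi)f')$ has $\delta_{x,t}\ll t^M/M!\le2^{-M}$. Jensen's inequality gives the first claim.

Given a coupling $(f,g)$, take $f'$ independent of it. By \eqref{eq:modes2}, the coupling $(\Pi f+(I-\Pi)f',\,\Pi g+(I-\Pi)f')$ satisfies
\[
\delta_{x,t}^2\le\E\|\Pi(f-g)\|^2\ll M^m\delta_{x,C_0M}(f,g)^2.
\]
This bounds the norm of $B^M$. Taking a geometric mean with the first claim bounds that of $B-B^M$. Finally, the conditional expectation commutes with the chaos projections.
\end{proof}

\subsection{Regularity}
Set $\kappa=5/2$ if $m\ge3$, and $\kappa=1$ if $m=2$.

\begin{lemma}\label{lem:allmom}
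Let $g$ be any centred Gaussian vector in $H$ with $\E g(y)^2\le1$ on $S$ and $\E g(y)^2\ge1/4$ on $\BB(x,1)$. Then every moment of the nodal volume of $g$ in $\BB(x,1)$ is $O(1)$.
\end{lemma}

\begin{proof}
By Crofton's formula and Jensen's inequality, it is enough to bound the moments of the number of zeros on a geodesic arc $J\subset\BB(x,1)$. On a great circle, $g$ is a trigonometric polynomial in arclength with frequencies at most $n/R\le1$. Bernstein's inequality, applied to the $L^2$-valued function $g$, gives $\|g^{(j)}(y)\|_2\le1$ for all $j$. Hence $\E\sup_J|g^{(j)}|\ll1$, uniformly in $j$.

Fix $y\in J$. If $g$ has $j$ zeros on $J$, then $|g(y)|\le2^j\sup_J|g^{(j)}|/j!$. Since $g(y)$ has bounded density, this event has probability $O((2^j/j!)^{1/2})$.
\end{proof}

\begin{lemma}\label{lem:smallgrad}
For $0<\lambda\le1$, let $Y_\lambda$ be the volume of the set of $y\in\BB(x,t_0)$ with $f(y)=0$ and $|\nabla f(y)|\le\lambda$. If $t_0$ is small enough, then $\|Y_\lambda\|_2\ll\lambda^\kappa$.
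\end{lemma}

\begin{proof}
Almost surely $0$ is a regular value of $f$. The coarea formula then gives
\begin{equation}\label{eq:coarea}
Y_\lambda\le\liminf_{\epsilon\to0}\frac\lambda\epsilon\,\big|\{y\in\BB(x,t_0):\ |f(y)|\le\epsilon,\ |\nabla f(y)|\le2\lambda\}\big| .
\end{equation}
Thus $\E Y_\lambda\ll\lambda^{m+1}$. For $m=2$ we conclude from lemma \ref{lem:allmom} and the inequality $\E Y_\lambda^2\le(\E Y_\lambda)^{2/3}(\E Y_\lambda^4)^{1/3}$.

Let $m\ge3$. The second derivative of $f$ at $y$ along a geodesic has variance, conditionally on $X(y)$, which tends to $\frac3{m(m+2)}-\frac1{m^2}>0$ as $n\to\infty$. The third derivative has variance at most one. By Taylor's formula, for small $t_0$,
\[
\var\big(f(z)\mid X(y)\big)\gg d(y,z)^4\qquad\text{when }d(y,z)\le2t_0 .
\]
So the event $|f(y)|\le\epsilon$, $|\nabla f(y)|\le2\lambda$, $|f(z)|\le\epsilon$ has probability $\ll\epsilon^2\lambda^md(y,z)^{-2}$. The function $d(y,z)^{-2}$ is integrable. Squaring \eqref{eq:coarea} and applying Fatou's lemma gives $\E Y_\lambda^2\ll\lambda^{m+2}\le\lambda^5$.
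\end{proof}

\begin{proposition}\label{prop:reg}
Let $p\ge2$ and $0<\theta<\kappa/(2p)$. Then $\|(I-P_s)\VV_x\|_p\ll s^\theta$ for $0<s\le1$. Moreover $[\VV_x]_p\ll1$, with centre $x$, radius $1$ and some exponent $\gamma=\gamma(p)>0$.
\end{proposition}

\begin{proof}
Take a smooth dyadic partition of unity $\sum_\lambda\psi_\lambda=1$ on $(0,\infty)$, indexed by $\lambda=1,\frac12,\frac14,\dots$. Here $\psi_\lambda$ is supported in $[\lambda/2,2\lambda]$ for $\lambda<1$, and $\psi_1$ in $[1/2,\infty)$. Then $\VV_x=\sum_\lambda\VV^\lambda$, where
\[
\VV^\lambda=\int\delta(f)\,\Psi,\qquad\Psi=\chi(x,\cdot)\,|\nabla f|\,\psi_\lambda(|\nabla f|).
\]
By lemmas \ref{lem:allmom} and \ref{lem:smallgrad}, $\|\VV^\lambda\|_2\ll\lambda^\kappa$.

The weight $\Psi$ vanishes near the critical points of $f$, so $\VV^\lambda$ is smooth on $H$. For any such weight, integration by parts gives the derivative in a direction $h\in H$:
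\[
\partial_h\int\delta(f)\Psi=\int\delta(f)\Big(\partial_h\Psi-\dv\frac{h\Psi\nabla f}{|\nabla f|^2}\Big).
\]
Applying this once and twice, we get
\begin{equation}\label{eq:variation}
|\partial_h^j\VV^\lambda|\ll\lambda^{-2j}(1+\|f\|_{C^3})^C\,\|h\|_{C^2}^j\,Y_{2\lambda},\qquad j=1,2.
\end{equation}
The norms are taken on $\BB(x,t_0)$, and $Y_2$ stands for the whole nodal volume in this ball. By interior elliptic estimates, these norms are bounded by the $L^2$ norms on $\BB(x,1)$.

We have $L\VV^\lambda=\E'\partial^2_{f'}\VV^\lambda-\partial_f\VV^\lambda$. So \eqref{eq:variation}, H\"older's inequality and the two preceding lemmas give $\|L\VV^\lambda\|_2\ll\lambda^{\kappa'-4}$ for every $0<\kappa'<\kappa$. Consequently
\[
\|(I-P_s)\VV_x\|_2\ll\sum_\lambda\min(\lambda^{\kappa'},s\lambda^{\kappa'-4})\ll s^{\kappa'/4}.
\]

Next let $(f,g)$ be a coupling with $\delta=\delta_{x,1}(f,g)\le1/2$. Lemma \ref{lem:allmom} applies to every convex combination of $f$ and $g$. Integrating \eqref{eq:variation} with $j=1$ along the segment between them, we obtain
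\[
\|\VV_x(f)-\VV_x(g)\|_2\ll\sum_\lambda\min(\lambda,\lambda^{-2}\delta)\ll\delta^{1/3}.
\]
For $\delta>1/2$ this bound is trivial. Both claims now follow by interpolating between $L^2$ and $L^{p'}$ with $p'$ large, using lemma \ref{lem:allmom}.
\end{proof}

By \eqref{eq:chaos}, each $\VV_x[q]$ is a local average of a fixed polynomial in $X(y)$. Hence the proposition also holds for $A^4_x$ and $A^6_x$.

\subsection{Derivatives}
Choose orthonormal bases $(e_{x,\alpha})_\alpha$ of $H$, measurably in $x$, adapted to the decomposition $\bigoplus H_{x,k}$. Write $|\alpha|=k+1$ if $e_{x,\alpha}\in H_{x,k}$. By \eqref{eq:modes3},
\begin{equation}\label{eq:basis}
|\ip{e_{x,\alpha}}{e_{y,\beta}}|\ll(|\alpha||\beta|)^C\rho(x,y).
\end{equation}
Let $\partial_\alpha$ be the derivative along $e_{x,\alpha}$. For $A=A_x^r$ and $0<\tau\le1$, define
\[
U_x^\alpha=\partial_\alpha P_\tau A,\qquad W_x^\alpha=-\partial_\alpha L^{-1}P_\tau A,\qquad W_x^{\alpha\beta}=\partial_\beta W_x^\alpha .
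\]
These have ranks $r-1$, $r-1$ and $r-2$.

\begin{lemma}\label{lem:der}
Let $p\ge2$ and $0<\theta<\kappa/(2p)$, with $\theta\ne1/2$. There is an exponent $\gamma>0$ such that, with centre $x$ and radius $1$, we have for every $K$
\begin{gather*}
[(I-P_\tau)A]_p\ll\tau^\theta,\qquad [U_x^\alpha]_p\ll|\alpha|^{-K}(1+\tau^{\theta-1/2}),\\
[W_x^\alpha]_p\ll|\alpha|^{-K},\qquad[W_x^{\alpha\beta}]_p\ll(|\alpha||\beta|)^{-K}.
\end{gather*}
\end{lemma}

\begin{proof}
The operator $P_s$ contracts $[\cdot]_p$. So the first bound follows from proposition \ref{prop:reg}, used with a slightly larger $\theta$, by taking a geometric mean.

Let $\partial$ be $\partial_\alpha$ or $\partial_\alpha\partial_\beta$. Let $j$ be its order, and let $M+1$ be the largest of the numbers $|\alpha|,|\beta|$ involved. Mehler's formula reads
\[
\partial P_sB(f)=(e^{-s}/\sigma_s)^j\,\E'\big[B(f_s)\,\mathsf h(f')\big],
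\]
where $\mathsf h$ is a Hermite polynomial of degree $j$ in the relevant coordinates of $f'$. Thus $\partial P_s$ has norm $O((e^{-s}/\sigma_s)^j)$, both on $L^p$ and for $[\cdot]_p$. It also annihilates functions of $\Pi_{x,M}f$.

For $s\le1$ and some $\theta'>\theta$, proposition \ref{prop:reg} and lemma \ref{lem:cond} therefore give
\[
\|\partial P_s(I-P_s)A\|_p\ll s^{-j/2}\min(s^{\theta'},2^{-cM}),\qquad[\partial P_s(I-P_s)A]_p\ll s^{-j/2}.
\]
Taking geometric means, we get $[\partial P_s(I-P_s)A]_p\ll s^{\theta-j/2}2^{-cM}$, with smaller $c$ and $\gamma$. In the same way $[\partial P_sA]_p\ll e^{-s}2^{-cM}$ for $s\ge1/2$.

Since $P_s=P_{2s}+P_s(I-P_s)$, a dyadic summation yields
\[
[\partial P_sA]_p\ll(1+s^{\theta-j/2})\,2^{-cM},\qquad s\le1 .
\]
This bounds $U_x^\alpha$. The remaining bounds follow from $-L^{-1}P_\tau A=\int_\tau^\infty P_sA\,ds$, because $s^{\theta-1}$ is integrable at $0$.
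\end{proof}

\section{An integral bound for the moments}\label{sec:moments}

\subsection{Products of local functionals}
A graph $e$ on $\{1,\dots,k\}$ is given by its multiplicities $e_{ij}$. For $x_1,\dots,x_k\in S$ we write $\rho^e=\prod_{i<j}\rho(x_i,x_j)^{e_{ij}}$. Fix integers $K\ge1$ and $r_1,\dots,r_k\ge0$. A pair $(\pi,e)$, where $\pi$ is a partition of the vertices, is \emph{admissible} if every block $J$ of $\pi$ satisfies the following conditions.
\begin{enumerate}
\item $J$ is connected by edges of multiplicity at least $K$.
\item The number of edges leaving $J$ has the parity of $\sum_{i\in J}r_i$.
\item If $J=\{i\}$, this number is at least $r_i$.
\end{enumerate}

\begin{proposition}\label{prop:diagram}
Fix also $\gamma>0$ and $1<p_0\le2$. Let $B_i$ have rank $r_i$, centre $x_i$, radius $t$ and exponent $\gamma$. Then
\[
|\E[B_1\cdots B_k]|\ll t^C\sum_{(\pi,e)}N(\pi)\,\rho^e,\qquad N(\pi)=\prod_{J\in\pi}\inf\prod_{i\in J}[B_i]_{p_i}.
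\]
The sum runs over the admissible pairs with at most $C$ edges. The infimum is over the $p_i$ with $\sum_{i\in J}1/p_i\le1/p_0$.
\end{proposition}

\begin{proof}
We first treat weakly correlated variables. Suppose that $B_i$ is a function of $\Pi_if$, where the projections satisfy $\|\Pi_i\Pi_j\|\le c_{ij}$ for $i\ne j$. If the $c_{ij}$ are small in terms of $k$ and $p_0$, we claim that
\begin{equation}\label{eq:wick}
|\E[B_1\cdots B_k]|\le\prod_i\|B_i\|_{p_0}\sum_e\prod_{i<j}(Cc_{ij})^{e_{ij}},
\end{equation}
where the degree $q_i$ of vertex $i$ in $e$ lies in $\{r_i,r_i+2,\dots\}$.

For polynomials, the diagram formula writes the expectation as a sum over $e$. By repeated use of the Cauchy--Schwarz inequality, the term of $e$ is at most
\[
\prod_i\|B_i[q_i]\|_2\Big(\frac{q_i!}{\prod_je_{ij}!}\Big)^{1/2}\prod_{i<j}c_{ij}^{e_{ij}} .
\]
The multinomial coefficient is at most $k^{q_i}$. The dual form of hypercontractivity gives $\|B_i[q]\|_2\le(p_0-1)^{-q/2}\|B_i\|_{p_0}$. So the diagram series converges, and is continuous in each $B_i\in L^{p_0}$. The expectation is continuous too, because for small $c_{ij}$ the joint density of the $\Pi_if$ relative to the product of their laws lies in $L^{p_0/(p_0-1)}$. The diagram formula thus extends to $L^{p_0}$, and \eqref{eq:wick} follows.

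We now use induction on $k$, for all $\gamma$ and all ranks at once. The case $k=1$ is clear. Let $\ell=\ell(x_1,x_2)$ be the smallest of the $\ell(x_i,x_j)$, and let $M=\lfloor\ell^c\rfloor$ for a small constant $c$.

By \emph{merging} we mean treating $B_1B_2$ as a single functional. It has centre $x_1$, radius $t+\ell$, and rank $0$ or $1$ according to the parity of $r_1+r_2$. An admissible pair for the merged family gives one for the original family: put $2$ in the block of $1$, and add $K$ edges between $1$ and $2$. By induction, merging proves the required bound up to a factor $(t+\ell)^C$. This settles the case $\ell\le Ct^C$.

We may therefore assume that $\ell$ is large and $M\ge M_0:=\lceil6t\rceil$. Write $B_i=B_i^M+(B_i-B_i^M)$, conditioning at the centre $x_i$, and expand the product. In every term that contains some $B_i-B_i^M$, merge the first two factors. By lemma \ref{lem:cond} we gain $2^{-\gamma M/2}$, which absorbs any power of $\ell$.

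It remains to bound $\E\prod B_i^M$. Decompose
\[
B_i^M=B_i^{M_0}+\sum_{M_0<j\le M}(B_i^j-B_i^{j-1}).
\]
The piece of index $j\ge M_0$ is a function of $\Pi_{x_i,j}f$ of rank $r_i$. Its $L^{p_0}$ norm is $\ll2^{-\gamma(j-M_0)}[B_i]_{p_0}$.

Consider a product of pieces with largest index $j^*$. By \eqref{eq:modes3}, we may apply \eqref{eq:wick} with $c_{ij}=C(j^*)^C\rho(x_i,x_j)$, which is small by the choice of $c$. Every graph in \eqref{eq:wick} arises by adding double edges to an allowed graph with multiplicities at most $1+\max r_i$. Hence the series is $\ll(j^*)^C\sum\rho^e$, the sum being over these finitely many graphs. They are admissible for the partition into singletons. Summing over the pieces costs $O(t^C)$.
\end{proof}

Lemma \ref{lem:cond} and proposition \ref{prop:diagram} apply equally to functions of the pair $(f,f')$. One lets the projections act on both components, and takes the larger of the two distances $\delta_{x,t}$.

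\subsection{The graph integrals}
Put $I(e)=\int_{S^k}\rho^e$. For a partition $\pi$, let $\partial J$ be the number of edges leaving the block $J$, and set
\[
\omega(\pi)=\sum_{J\in\pi}\Big(m-\frac{m-1}4\,\partial J\Big).
\]
The next lemma is proved in appendix \ref{app:graphs}.

\begin{lemma}\label{lem:power}
Let $\omega^*=\max_\pi\omega(\pi)$. Let $\mu$ be the largest number of partitions in a chain of maximizers, ordered by refinement. Then $I(e)\ll R^{\omega^*}(\log R)^{\mu-1}$.
\end{lemma}

From now on $K>4k$. We call $(\pi_0,e)$ \emph{even} if it is admissible with all $r_i=4$. It is \emph{regular} if, in addition, $\pi_0$ consists of singletons and all degrees equal $4$. Define $\sigma$ and $\Lambda$ by
\[
\sigma^2=\begin{cases}R^2\log R,&m=2,\\R^m,&m\ge3,\end{cases}\qquad
\Lambda=\begin{cases}R^3,&m=2,\\R^3\log R,&m=3,\\R^m,&m\ge4.\end{cases}
\]
Note that $\Lambda/\sigma^3\asymp\varepsilon_n$.

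\begin{lemma}\label{lem:even}
Let $(\pi_0,e)$ be even, with $e$ connected on $k\ge2$ vertices.
\begin{enumerate}
\item We have $I(e)\ll\sigma^k$.
\item If $k=3$, then $I(e)\ll\Lambda$. If moreover the pair is not regular, then $I(e)\ll R^{5/2}$ for $m=2$, and $I(e)\ll R^3$ for $m=3$.
\item If $k=6$, then $I(e)\ll\Lambda^2$, with one possible exception: $m=3$ and $e$ is the hexagon with multiplicities $3,1,3,1,3,1$. If $m=2$ and the pair is not regular, then $I(e)\ll R^{11/2}(\log R)^5$.
\item Let $k=6$ and $m\ge3$. If $\pi_0$ has a block of size at least $3$, then $I(e)\ll R^{m+2}(\log R)^5$. If it has one of size at least $4$, then $I(e)\ll R^{m+1}(\log R)^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply lemma \ref{lem:power}. The partition with one block has $\omega=m$. A partition which splits a block of $\pi_0$ cuts at least $K$ edges, so it has $\omega<0$.

In any other partition, each $\partial J$ is even and positive, and $\partial J\ge4$ for singletons. If there are $s_1$ singletons and $s_2$ larger blocks, then
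\begin{equation}\label{eq:omega}
\omega(\pi)\le s_1+\frac{m+1}2\,s_2,\qquad s_1+2s_2\le k.
\end{equation}
The partition into singletons has $\omega=k$ in the regular case. Otherwise it has $\omega\le k-\frac{m-1}2$ or $\omega<0$.

(1) For $k=2$ the two values of $\omega$ are $m$ and at most $2$. For $k\ge3$ and $m\ge3$, we have $\omega^*\le\max\{m,k(m+1)/4\}<km/2$. For $k\ge3$ and $m=2$, we have $\omega\le k$, with equality only for the partition into singletons.

(2) A partition into two blocks cuts at least four edges, so it has $\omega\le2$. The other two partitions were evaluated above.

(3) For $m\ge4$, we have $\omega^*\le3(m+1)/2<2m$. For $m=2$, we have $\omega\le11/2$, except for the partition into singletons in the regular case, where $\omega=6$.

For $m=3$, we have $\omega\le6$, and equality requires all blocks to have size at most two. So $I(e)\ll R^6(\log R)^2$, unless there is a chain of four partitions with $\omega=6$. Such a chain starts with the singletons, so the pair is regular. It ends with three blocks of size two, each left by two edges. Then $e$ is the stated hexagon.

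(4) Apply \eqref{eq:omega} to the partitions coarser than $\pi_0$. The block sizes $(3,1,1,1)$ and $(3,2,1)$ give at most $m+2$. All the others give at most $m+1$.
\end{proof}

\begin{corollary}\label{cor:bounds}
For every integer $k\ge2$, every $0<\theta<\kappa/4$ and all $0<\tau\le1$,
\[
\|\VV-\E\VV\|_k\ll\sigma,\qquad\|(I-P_\tau)\VV\|_2\ll\sigma\tau^\theta .
\]
\end{corollary}

\begin{proof}
We may assume that $k$ is even. Expand the $k$-th power of \eqref{eq:A} and use propositions \ref{prop:reg} and \ref{prop:diagram}. The resulting pairs are even, and have no isolated vertices. Now apply lemma \ref{lem:even}(1) to each connected component. For the second bound, argue in the same way with $k=2$. Use the first estimate of lemma \ref{lem:der}, with $p$ slightly larger than $2$ and $p_0=p/2$.
\end{proof}

\section{Asymptotics of the variance}\label{sec:var}

In this section $m\ge3$. The covariances between $X_\infty(0)$ and $X_\infty(x)$ are $O((1+|x|)^{-(m-1)/2})$. Hence $K_q$ is integrable for $q\ge4$.

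\subsection{Positivity}

\begin{lemma}\label{lem:pos}
For every even $q\ge4$, we have $\int_{\R^m}K_q>0$.
\end{lemma}

\begin{proof}
Write $q=2j$. Let $\tilde\Phi_q$ be the symmetric $q$-linear form associated with $\Phi_q$, extended to complex arguments. Put $\zeta(\omega)=(1,i\sqrt m\,\omega)$. The spectral representation of $X_\infty$ gives
\begin{equation}\label{eq:spectral}
K_q(x)=q!\int\big|\tilde\Phi_q(\zeta(\omega_1),\dots,\zeta(\omega_q))\big|^2e^{i(\omega_1+\dots+\omega_q)\cdot x}\,d\omega_1\cdots d\omega_q .
\end{equation}

We show that the form does not vanish when $j$ of the directions equal $\omega$ and the other $j$ equal $-\omega$. Up to a positive factor, its value there is the coefficient of $s^jt^j$ in $\Phi(s\zeta(\omega)+t\zeta(-\omega))$. In \eqref{eq:Phi} we thus have $z_0=s+t$ and $z'\cdot z'=-m(s-t)^2$.

For $a+b=j$, the coefficient of $s^jt^j$ in $(s+t)^{2a}(s-t)^{2b}$ is $(-1)^b(2a)!(2b)!/(a!\,b!\,j!)$. Therefore the coefficient we need equals
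\[
c_0\frac{(-2)^j}{j!}\Big(x_j-\sum_{b=1}^jx_{j-b}\,x_b\,y_b\Big),
\]
where
\[
x_a=\frac1{4^a}\binom{2a}a,\qquad y_b=(2b-3)!!\prod_{i=0}^{b-1}\frac m{m+2i}.
\]
We have $y_1=1$ and $y_2=m/(m+2)\ge1/2$. For $b\ge2$ we have $y_{b+1}/y_b=(2b-1)m/(m+2b)\ge1$. Keeping only the terms $b=1$ and $b=j$, we see that the bracket is at most $(x_j-x_{j-1})/2<0$.

By continuity, there is a cap $O\subset\mathcal S^{m-1}$ such that the form is bounded away from zero on $O^j\times(-O)^j$. A Gaussian has positive Fourier transform, so \eqref{eq:spectral} implies
\[
\int K_q(x)e^{-\eta|x|^2}dx\ge c\int\Big|\int_Oe^{i\omega\cdot x}d\omega\Big|^{q}e^{-\eta|x|^2}dx,
\]
with $c>0$ independent of $\eta>0$. Now let $\eta\to0$.
\end{proof}

\subsection{Concluding the proof of theorem \ref{thm:var}}

\begin{proof}[Proof of theorem \ref{thm:var}]
Fix $x\in S$ and an even $q\ge4$. By \eqref{eq:chaos} and the rotational and antipodal symmetries,
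\[
\var\VV[q]=\frac{2|\sphere|R^m}m\int_{\BB(x,\pi R/2)}\E\big[\varphi_q(X(x))\varphi_q(X(y))\big]\,dy .
\]
The integrand is a homogeneous polynomial of degree $q$ in the covariances between $X(x)$ and $X(y)$. So it is $O(\rho(x,y)^q)$, and in normal coordinates it tends to $K_q$. Since $q(m-1)/2>m$, dominated convergence gives $R^{-m}\var\VV[q]\to c_{m,q}$.

The operator $I-P_\tau$ multiplies the $q$-th chaos by $1-e^{-q\tau}$. Corollary \ref{cor:bounds}, with $\tau=1/Q$ and $\theta=1/2$, shows that uniformly in $n$
\[
R^{-m}\sum_{q\ge Q}\var\VV[q]\ll1/Q .
\]
Hence $\sum_qc_{m,q}$ converges, and $R^{-m}\var\VV\to c_m$. The constants are positive by lemma \ref{lem:pos}. Finally, $\ZZ=R^{1-m}\VV$ and $R\sim n$.
\end{proof}

\section{The rate of convergence}\label{sec:clt}

We return to arbitrary $m\ge2$. By theorem \ref{thm:var} and \eqref{eq:var2}, we have $\var\VV\asymp\sigma^2$.

\subsection{Plan of the proof of theorem \ref{thm:clt}}
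Choose
\[
\tau=R^{-1/10}\quad(m=2),\qquad\tau=R^{-13m/16}\quad(m\ge3),
\]
and put
\[
G_r=\int_SP_\tau A_x^r\,dx,\qquad F=\frac{G_4+G_6}{\|G_4+G_6\|_2}.
\]
For fixed $n$, the volume $\VV$ is bounded, by Crofton's formula. So $G_4$ and $G_6$ are smooth on $H$, and their derivatives grow at most polynomially. Since $\frac{13}{16}\cdot\frac58>\frac12$, corollary \ref{cor:bounds} gives
\begin{equation}\label{eq:smooth}
\|G_4+G_6\|_2\asymp\sigma,\qquad\|F-\tilde\ZZ\|_2=o(\varepsilon_n).
\end{equation}

Define the trilinear expression
\[
\Gamma(F_1,F_2,F_3)=\big\langle DF_1,\,-DL^{-1}\ip{DF_2}{-DL^{-1}F_3}\big\rangle,
\]
and let $\Gamma_2=\Gamma(F,F,F)$. We apply twice the identity $\operatorname{Cov}(B,B')=\E\ip{DB}{-DL^{-1}B'}$. For smooth $\phi$ with bounded second derivative, this gives
\begin{equation}\label{eq:stein}
\E[F\phi(F)-\phi'(F)]=\E[\phi''(F)\,\Gamma_2].
\end{equation}
In particular $\E F^3=2\E\Gamma_2$. We will prove that $\|\Gamma_2\|_2\ll\varepsilon_n$, and that $-\E\Gamma_2\gg\varepsilon_n$ for $m=2,3$. By trilinearity, we may treat separately the term $\Gamma(G_4,G_4,G_4)$ and the seven terms involving $G_6$.

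\subsection{The contribution of the fourth chaos}
Let $g$ be the symmetric $4$-tensor on $H$ which is the kernel of $\VV[4]$. Then $G_4=e^{-4\tau}\VV[4]$.

\begin{lemma}\label{lem:pure}
We have $\|\Gamma(G_4,G_4,G_4)\|_2\ll\Lambda$.
\end{lemma}

\begin{proof}
By the product formula, the second moment is a linear combination, with bounded coefficients, of contractions of six copies of $g$. These are taken along $4$-regular graphs $e$ in which $\{1,2,3\}$ and $\{4,5,6\}$ both span connected subgraphs. By \eqref{eq:chaos}, such a contraction is $O(I(e))$. Parts (2) and (3) of lemma \ref{lem:even} bound this by $O(\Lambda^2)$, except for the hexagon when $m=3$.

The contraction along the hexagon is $\tr T^3$, where $T$ is the symmetric operator on $H$ obtained by contracting three indices of $g$ with three indices of $g$. It commutes with rotations, and $H$ is irreducible. So $T=(\|g\|^2/\NN)I$, and $\tr T^3=\|g\|^6/\NN^2\ll R^9/R^4=R^5$.
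\end{proof}

\begin{lemma}\label{lem:skew}
For $m=2,3$, we have $-\E\,\Gamma(G_4,G_4,G_4)\gg\Lambda$.
\end{lemma}

\begin{proof}
View $g$ as a symmetric operator on the space of symmetric $2$-tensors. The expectation equals $\frac12\E G_4^3=864\,e^{-12\tau}\tr g^3$. So we need to show that $\tr(-g)^3\gg\Lambda$.

From \eqref{eq:Phi} and the identity $3\int h^2|\nabla h|^2=\int h^4$, we find
\[
g(h,h,h,h)=c\int_S\Big(h^4-\frac{3m}{m+2}|\nabla h|^4\Big),\qquad c=\frac{c_0}{24\sqrt m}
\]
(compare \cite{ST25}). For a symmetric tensor $t=\sum t_{ij}h_i\otimes h_j$, put
\[
a=\sum t_{ij}h_ih_j,\qquad\Theta=\sum t_{ij}\nabla h_i\otimes\nabla h_j,
\]
and let $\Theta^\circ$ be the traceless part of $\Theta$. Polarization gives
\begin{equation}\label{eq:gtt}
-\ip{gt}t=c\int_S\Big((\tr\Theta)^2-a^2+\frac{2m}{m+2}|\Theta^\circ|^2\Big).
\end{equation}
Since $\Delta h_i=-h_i$, we have $\tr\Theta=a+\frac12\Delta a$ and $\dv\Theta=\frac14\nabla\Delta a$.

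Let $a_l$ be the component of $a$ of degree $l$. It vanishes unless $l$ is even and $l\le2n$. Put $\lambda_l=E_l/E_n$. If $Y$ is a spherical harmonic of degree $l$, two integrations by parts give
\[
\int_S\ip{\Theta^\circ}{\nabla^2Y}=\lambda_l\Big(\frac1m+\frac{m-2}{4m}\lambda_l\Big)\int_SaY .
\]
By Bochner's formula, the Hessians of orthonormal harmonics are orthogonal, and have $L^2$ norms at most $\lambda_l$. Bessel's inequality therefore gives $\int|\Theta^\circ|^2\ge m^{-2}\sum_{l\ge2}\int a_l^2$. Also $(1-\lambda_l/2)^2-1\ge-\lambda_l$. Inserting these bounds in \eqref{eq:gtt}, we get
\[
-\ip{gt}t\ge c\sum_{l\ge2}(b-\lambda_l)\int_Sa_l^2,\qquad b=\frac2{m(m+2)} .
\]

The map $t\mapsto a$, composed with its adjoint, is the integral operator on $L^2(S)$ with kernel $u(x,y)^2$. Let $\mu_l\ge0$ be its eigenvalue on the harmonics of degree $l$. The nonzero eigenvalues of the quadratic form on the right are then among the $c(b-\lambda_l)\mu_l$, with multiplicities $\NN_l$. By the min--max principle,
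\begin{equation}\label{eq:trace}
\tr(-g)^3\ge c^3\sum_{2\le l\le2n}\NN_l\,(b-\lambda_l)^3\mu_l^3 .
\end{equation}
Here $\lambda_l\le4$, and $b-\lambda_l\ge b/2$ for $l\le c'n$ with some $c'>0$.

For $m=3$, we have $Q_n(\cos\vartheta)=\frac{\sin(n+1)\vartheta}{(n+1)\sin\vartheta}$. So $(n+1)^2Q_n^2=\sum(l+1)Q_l$, summed over even $l\le2n$. For these $l$ it follows that
\[
\mu_l=\frac{|S|}{(n+1)^2(l+1)}\asymp\frac Rl .
\]
Since $\NN_l=(l+1)^2$, the terms $l\le c'n$ in \eqref{eq:trace} contribute $\gg R^3\log R$. The others contribute $O(R^3)$.

For $m=2$, the $Q_l$ are the Legendre polynomials, and $\mu_l=2\pi R^2\int_{-1}^1Q_n^2Q_l$. Their three-term recurrence gives
\[
\mu_2=\frac{4\pi R^2}{2n+1}\cdot\frac{n(n+1)}{(2n-1)(2n+3)}\asymp R .
\]
So the terms $l\le c'n$ contribute $\gg R^3$. For $c'n<l\le2n$, the classical bound $|Q_l(\cos\vartheta)|\ll(1+l\sin\vartheta)^{-1/2}$ gives $\mu_l\ll\int\rho(x,y)^3dy\ll R^{1/2}$. Moreover $\sum\NN_l\mu_l^2=\iint u^4\ll R^2\log R$. These terms therefore contribute $O(R^{5/2}\log R)$.
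\end{proof}

\subsection{The contribution of the higher chaoses}

\begin{lemma}\label{lem:mixed}
Let $r_1,r_2,r_3\in\{4,6\}$, not all equal to $4$, and let $\Gamma=\Gamma(G_{r_1},G_{r_2},G_{r_3})$. Then $\|\Gamma\|_2\ll\Lambda$. For $m=2,3$ we also have $\E\Gamma=o(\Lambda)$.
\end{lemma}

\begin{proof}
We use the centres $x,y,z$ for $G_{r_1},G_{r_2},G_{r_3}$ respectively. Put $\mathbf W=-DL^{-1}G_{r_3}$. Then
\begin{equation}\label{eq:expand}
\begin{gathered}
DG_{r_1}=\int\sum_\alpha U_x^\alpha e_{x,\alpha}\,dx,\qquad DG_{r_2}=\int\sum_\alpha U_y^\alpha e_{y,\alpha}\,dy,\\
\mathbf W=\int\sum_\alpha W_z^\alpha e_{z,\alpha}\,dz,\qquad D\mathbf W=\int\sum_{\alpha,\beta}W_z^{\alpha\beta}e_{z,\alpha}\otimes e_{z,\beta}\,dz .
\end{gathered}
\end{equation}
Since $-DL^{-1}=\int_0^\infty e^{-s}P_sD\,ds$, we have
\[
\Gamma=\int_0^\infty e^{-s}\,\E'\big\langle DG_{r_1}(f),\ \big((D\mathbf W)DG_{r_2}+(D^2G_{r_2})\mathbf W\big)(f_s)\big\rangle\,ds .
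\]

We first remove the second derivative of $G_{r_2}$. Write
\[
(D^2G_{r_2})\mathbf W=\int\sum_{\alpha,\beta}(\partial_\mu U_y^\nu)\,\ip{\mathbf W}{e_{y,\beta}}\,e_{y,\alpha}\,dy,
\]
where $(\mu,\nu)$ is the pair $(\alpha,\beta)$, reordered so that $|\mu|\le|\nu|$. Gaussian integration by parts in the coordinate $\ip{f'}{e_{y,\mu}}$ gives
\begin{equation}\label{eq:T}
\Gamma=\int_0^\infty e^{-s}\,\E'\big[T_1+\sigma_s^{-1}T_2-T_3\big]\,ds,
\end{equation}
with
\begin{align*}
T_1&=\big\langle DG_{r_1}(f),\,D\mathbf W(f_s)\,DG_{r_2}(f_s)\big\rangle,\\
T_2&=\int\sum_{\alpha,\beta}\ip{DG_{r_1}(f)}{e_{y,\alpha}}\;U_y^\nu(f_s)\ip{f'}{e_{y,\mu}}\;\ip{\mathbf W(f_s)}{e_{y,\beta}}\,dy,\\
T_3&=\int\sum_{\alpha,\beta}\ip{DG_{r_1}(f)}{e_{y,\alpha}}\;U_y^\nu(f_s)\;\ip{D\mathbf W(f_s)e_{y,\mu}}{e_{y,\beta}}\,dy .
\end{align*}
The function $e^{-s}/\sigma_s$ is integrable. So it suffices to prove the two claims for each $T_i$, uniformly in $s$.

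Insert \eqref{eq:expand} and use \eqref{eq:basis}. Each $T_i$ becomes a sum, over the basis indices, of integrals
\begin{equation}\label{eq:tri}
T=\iiint w(x,y,z)\,B_xB_yB_z\,dx\,dy\,dz .
\end{equation}
Here $w$ is deterministic, and is bounded by $\rho^{e_0}$ times a power of the indices. In all cases $B_x=U_x^{\bullet}(f)$. The other data are as follows.
\[
\begin{array}{c|l|l|l|l}
&B_y&B_z&\text{ranks of }B_x,B_y,B_z&\text{edges of }e_0\\ \hline
T_1&U_y^\bullet(f_s)&W_z^{\bullet\bullet}(f_s)&r_1-1,\ r_2-1,\ r_3-2&xz,\ yz\\
T_2&U_y^\nu(f_s)\ip{f'}{e_{y,\mu}}&W_z^{\bullet}(f_s)&r_1-1,\ r_2-2,\ r_3-1&xy,\ yz\\
T_3&U_y^\nu(f_s)&W_z^{\bullet\bullet}(f_s)&r_1-1,\ r_2-1,\ r_3-2&xy,\ yz,\ yz
\end{array}
\]
By \eqref{eq:modes2}, the factor $\ip{f'}{e_{y,\mu}}$ has norm $O(|\mu|^C)$ with radius $C_0|\mu|$. Since $|\nu|=\max(|\alpha|,|\beta|)$, lemma \ref{lem:der} provides arbitrary polynomial decay in every index. This absorbs the growth of $w$ and the factor $t^C$ in proposition \ref{prop:diagram}. We may therefore bound a single integral \eqref{eq:tri}, and suppress the indices.

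Apply proposition \ref{prop:diagram} to the three factors in $\E T$, or to the six factors in $\E T^2$. Add one or two copies of $e_0$ to the resulting graphs. At each vertex, the rank plus the degree in $e_0$ is even, and is at least the corresponding $r_i$. Thus we obtain even pairs $(\pi_0,e)$ in which each triple $x,y,z$ is connected. No component of such a pair is regular, because some $r_i=6$. It remains to bound $N(\pi_0)I(e)$.

Call $B_x$ and $B_y$ the \emph{rough} factors. The norms of $B_z$ are $O(1)$ for every $p$.

Let $m=2$. Each rough factor has norm $O(\tau^{-1/2})$, so $N(\pi_0)\ll R^{1/5}$. Lemma \ref{lem:even} gives $\E T\ll R^{27/10}$ and $\E T^2\ll R^{57/10}(\log R)^5$. These are $o(\Lambda)$ and $o(\Lambda^2)$.

Let $m\ge3$, and take $p_0$ close to $1$. In a block with $j$ rough factors, give each of them a value of $p$ slightly larger than $\max(j,2)$. Give the other factors a large $p$. We have $\kappa/(2p)>1/2$ for $p<5/2$. So by lemma \ref{lem:der}, the block contributes $O(1)$ to $N(\pi_0)$ if $j\le2$. If $j=3$ or $4$, it contributes $O(\tau^{5/4-j/2-\eta})$, with $\eta>0$ as small as we wish. By the choice of $\tau$, this is $O(R^{m/4})$ for $j=3$, and $O(R^{5m/8})$ for $j=4$.

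If all blocks have $j\le2$, parts (2) and (3) of lemma \ref{lem:even} apply. They give $\E T\ll R^3=o(\Lambda)$ for $m=3$, and a contribution $O(\Lambda^2)$ to $\E T^2$ for all $m\ge3$.

Otherwise there are six vertices, and exactly one block has $j\ge3$. It meets both triples, so $e$ is connected. By lemma \ref{lem:even}(4), the contribution to $\E T^2$ is
\[
\ll\big(R^{m+2+m/4}+R^{m+1+5m/8}\big)(\log R)^5=o(R^{2m}),
\]
since $m\ge3$.
\end{proof}

\subsection{Concluding the proof of theorem \ref{thm:clt}}

\begin{proof}[Proof of theorem \ref{thm:clt}]
Lemmas \ref{lem:pure}, \ref{lem:skew} and \ref{lem:mixed}, together with \eqref{eq:smooth}, show that
\begin{equation}\label{eq:Gamma2}
\|\Gamma_2\|_2\ll\varepsilon_n\quad(m\ge2),\qquad-\E\Gamma_2\gg\varepsilon_n\quad(m=2,3).
\end{equation}
For a smooth $1$-Lipschitz function $\psi$, Stein's equation $\phi'(x)-x\phi(x)=\psi(x)-\E\psi(\xi)$ has a bounded solution with $|\phi''|\le2$; see \cite[Lemma 2.4]{CGS}. Hence \eqref{eq:stein} gives $d_W(F)\le2\|\Gamma_2\|_1\ll\varepsilon_n$.

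For the lower bound, let $m=2$ or $3$, and put $\hat F(t)=\E e^{itF}$. Taking $\phi(x)=e^{itx}$ in \eqref{eq:stein}, we get
\[
\hat F'(t)+t\hat F(t)=-it^2\,\E[e^{itF}\Gamma_2]=-it^2\big(\E\Gamma_2+O(|t|\,\|\Gamma_2\|_2)\big).
\]
Therefore, for $0<t\le1$,
\[
e^{t^2/2}\hat F(t)-1=-i\,\E\Gamma_2\int_0^ts^2e^{s^2/2}ds+O(t^4\varepsilon_n).
\]
By \eqref{eq:Gamma2}, a small fixed $t$ satisfies $|\hat F(t)-e^{-t^2/2}|\gg\varepsilon_n$. The function $e^{itx}$ is Lipschitz, so $d_W(F)\gg\varepsilon_n$. By \eqref{eq:smooth}, both bounds pass from $F$ to $\tilde\ZZ$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:mom}]
By corollary \ref{cor:bounds}, every moment of $\tilde\ZZ$ is bounded in $n$. So convergence in law implies convergence of the moments. The moments of $F$ are also bounded, as $P_\tau$ contracts $L^k$. Hence \eqref{eq:smooth} gives
\[
\E\tilde\ZZ^3=\E F^3+o(\varepsilon_n)=2\E\Gamma_2+o(\varepsilon_n),
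\]
and we conclude by \eqref{eq:Gamma2}.
\end{proof}

\appendix

\section{Angular modes of spherical harmonics}\label{app:modes}

\begin{proof}[Proof of lemma \ref{lem:modes}]
Every $h\in H$ satisfies $|h|\le\|h\|$. Along a great circle it has frequencies at most $1$. By Bernstein's inequality, all its derivatives along the circle are bounded by $\|h\|$. If $\Pi_{x,M}h=0$, then $h$ vanishes to order $M$ at $x$. Taylor's formula gives $|h(y)|\le\|h\|\,d(x,y)^M/M!$, which is \eqref{eq:modes1}.

Let $C_1$ be a large constant and $C_0=2C_1$. Suppose first that $C_0M>\pi R/2$. Then $\BB(x,C_0M)$ contains a hemisphere, and $\rho^{-1}\ll M^C$. So \eqref{eq:modes2} and \eqref{eq:modes3} are trivial. We assume from now on that $C_0M\le\pi R/2$.

In polar coordinates about $x$, put $s=R\sin(r/R)$ and write
\[
h=s^{-(m-1)/2}\sum_Yw_Y(r)Y(\omega),
\]
where $Y$ runs over an orthonormal basis of spherical harmonics on $\mathcal S^{m-1}$. Since $h^2$ is even and $\NN/|S|\asymp1/R$, we have
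\begin{equation}\label{eq:normh}
\|h\|^2\asymp\frac1R\sum_Y\int_0^{\pi R/2}w_Y^2\,dr .
\end{equation}
If $Y$ has degree $k$, then $w=w_Y$ solves
\[
w''+Vw=0,\qquad V=1+\frac{(m-1)^2}{4R^2}-\frac{(k+\frac{m-2}2)^2-\frac14}{s^2}.
\]

Let $k<M$. On $J=[C_1M,\pi R/2]$ the function $V$ is monotone, and takes values in $[1/2,2]$. The energy $\mathcal E=w'^2+Vw^2$ satisfies $|\mathcal E'|\le2|V'|\mathcal E$, so it varies by a bounded factor on $J$. Integrating $(ww')'=\mathcal E-2Vw^2$, we see that the mean of $w^2$ over any subinterval of $J$ of length at least $C_1$ is comparable to $\mathcal E$. Using the subintervals $J$ and $[C_1M,C_0M]$, we obtain
\[
\sup_Jw^2\ll\frac1R\int_0^{\pi R/2}w^2\,dr\ll\int_0^{C_0M}w^2\,dr .
\]
Summing the second inequality over the $Y$ of degree less than $M$ proves \eqref{eq:modes2}.

Now let $h=\Pi_{x,M}h$ be a unit vector. The first inequality, \eqref{eq:normh} and the bound $\sum_{\deg Y<M}Y(\omega)^2\ll M^{m-1}$ give
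\[
|h(z)|\ll M^C\rho(x,z)\qquad\text{when }d(x,z)\in J.
\]
For $d(x,z)\le C_1M$ the same bound follows from $|h|\le1$. By parity it holds on all of $S$. On $\BB(y,C_0M)$ we have $\rho(x,z)\ll M^C\rho(x,y)$. Applying \eqref{eq:modes2} at $y$, we get $\|\Pi_{y,M}h\|\ll M^C\rho(x,y)$, which is \eqref{eq:modes3}.
\end{proof}

\section{Power counting}\label{app:graphs}

The following is the usual power counting argument for Feynman integrals.

\begin{proof}[Proof of lemma \ref{lem:power}]
Given $x_1,\dots,x_k$, start from the partition $\pi_0$ into singletons. Obtain $\pi_j$ from $\pi_{j-1}$ by joining two blocks at the smallest distance $\ell$. Let $t_j$ be this distance, rounded down to a power of two. Put $t_0=1$, and let $t_k\asymp R$ be a power of two exceeding all the distances. Then $t_0\le t_1\le\dots\le t_k$.

The set of configurations with a given chain of partitions and given $t_j$ has volume
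\[
\ll R^m\prod_{j=1}^{k-1}t_j^m\asymp\prod_{j=0}^{k-1}(t_{j+1}/t_j)^{m(k-j)},
\]
and $\pi_j$ has $k-j$ blocks. Two points in different blocks of $\pi_j$ have $\ell\ge t_{j+1}$. Hence, on this set,
\[
\rho^e\le\prod_{j=0}^{k-1}(t_{j+1}/t_j)^{-\frac{m-1}4\sum_{J\in\pi_j}\partial J}.
\]
Write $t_{j+1}/t_j=2^{a_j}$. Then $I(e)$ is bounded by a constant times the sum of $2^{\sum_ja_j\omega(\pi_j)}$, over the chains and over the integers $a_j\ge0$ with $\sum a_j=\log_2t_k$.

Factor out $t_k^{\omega^*}$. The sums over the $a_j$ with $\omega(\pi_j)<\omega^*$ then converge geometrically. At most $\mu$ variables remain, and their sum is prescribed. They contribute $O((\log R)^{\mu-1})$.
\end{proof}

\end{document}
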